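# Phoretic Motion of Ellipsoids and Convex Lenses Beyond the Speed of the Janus Disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast a convex particle can move by self-diffusiophoresis when its catalytic flux per unit area is bounded. For spheroids of uniform phoretic mobility the known limit is half the natural velocity scale $V_0$, and it is approached by a thin Janus disk. We show that this limit can be exceeded in two ways. First, we maximize the speed of a triaxial ellipsoid over all patterns of activity and mobility. The maximum grows like the logarithm of the aspect ratio, and we find the exact prefactor. A particle made of two materials attains this law while moving edgewise along a straight line. Second, we keep the mobility uniform and show that certain smooth convex lenses with a polar cap of catalyst are faster than $|V_0|/2$, and hence faster than every ellipsoid.

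## 1 Introduction

Catalytically active colloids are candidates for carrying cargo in microfluidic devices, where speed is a basic figure of merit. Rods [1] and spheres [2] that are partly made of platinum propel themselves through hydrogen peroxide solutions. The simplest theory of such motion is self-diffusiophoresis [3,4]: the particle releases a solute, and the solute gradient along its surface drives a slip flow. The speed is then a material scale $V_0$ times a number that depends only on the shape and on the surface pattern. It is natural to ask how large this number can be.

Popescu, Dietrich, Tasinkevych, and Ralston [5] addressed this question for spheroids with a catalytic cap and a uniform mobility. From a series solution they found that the largest value of $|V/V_0|$ rises from $0$ for a needle, through $1/4$ for a sphere, to $1/2$ for a disk. They left the case of a position-dependent mobility open. Schnitzer and Yariv [6] settled the slender limit, and Nourhani and Lammert [7] obtained the velocity of all these spheroids in closed form. Lammert, Crespi, and Nourhani [8] showed, for any shape of uniform mobility, that the slip may be replaced by a normal velocity proportional to the flux.

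Patterned mobilities have been treated for spheres in Refs. [4,9]. The work closest to ours is that of Michelin and Lauga [10]. They gave series solutions for patterned spheroids and evaluated them for two materials separated by an equatorial or a meridional plane. To our knowledge, the optimum over all patterns has not been determined for flat particles. Nor has a convex particle of uniform mobility been shown to outrun the disk.

Here we obtain both results. Consider an ellipsoid with semi-axes $a_1\ge a_2\ge a_3$. Let its solute flux lie between $0$ and $\nu_B\sigma$, and let its mobility lie in an interval of length $\Delta b$. We prove that its largest possible speed is

$$
V_{\max}=\frac{\nu_B\sigma}{D}\left[\frac{\Delta b}{2\pi E}\,\ln\frac{a_2}{a_3}+O(1)\right],\qquad 
E=\int_0^{\pi/2}\sqrt{\sin^2\phi+\frac{a_2^2}{a_1^2}\cos^2\phi}\;d\phi . \tag{1}
$$

Here $D$ is the diffusion coefficient of the solute, and the remainder stays bounded as $a_3\to0$. For oblate spheroids the prefactor of the logarithm is $\Delta b/\pi^2$. Thus any mobility contrast removes the speed limit of Ref. [5] altogether. For uniform mobility we compute the speed of a thin convex lens to second order in its thickness, and we find profiles for which the correction to $1/2$ is positive.

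Section 2 defines the model. The two results are derived in Sec. 3. Section 4 treats axial motion, two-material particles, and an exactly solvable pattern, and Sec. 5 summarizes. The longer proofs are in Appendices A and B.

## 2 The Model

A rigid, impermeable particle with surface $\Sigma$ and outward normal $\mathbf n$ is immersed in an unbounded solvent. As in Ref. [5], the Reynolds and Péclet numbers vanish and the interaction layer is infinitely thin. The solute density $\rho$ and the slip velocity $\mathbf v_s$ obey

$$
\nabla^2\rho=0,\qquad -D\,\mathbf n\cdot\nabla\rho|_\Sigma=\nu_B\sigma\,\alpha,\qquad \rho(\infty)=0,\qquad \mathbf v_s=-b\,\nabla^\Sigma\rho . \tag{2}
$$

The particle is free of force and torque. The activity $\alpha$ and the mobility $b$ are arbitrary measurable functions on $\Sigma$ with

$$0\le\alpha\le1,\qquad b_-\le b\le b_+ .$$

We write $\Delta b=b_+-b_-$, $\bar b=(b_++b_-)/2$, and $b_m=\max|b_\pm|$. For constant $b$ the velocity scale is $V_0=b\,\nu_B\sigma/D$. From now on we set $\nu_B\sigma/D=1$.

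For an ellipsoid we choose the unit of length such that $(a_1,a_2,a_3)=(a,1,\epsilon)$, with $a\ge1\ge\epsilon$. Its surface is $\mathbf r=(ay_1,y_2,\epsilon y_3)$, where $\mathbf y$ is a unit vector with polar angles $\theta,\phi$. Let $d\omega$ be the element of solid angle of $\mathbf y$. We denote the average over $\mathbf y$ by $\langle\cdot\rangle$ and set $\|g\|^2=\langle|g|^2\rangle$. With

$$
\mathbf m=(a^{-1}\cos\phi,\ \sin\phi,\ 0),\qquad m=|\mathbf m|,\qquad w^2=y_3^2+\epsilon^2m^2\sin^2\theta ,
$$

one has

$$
d\Sigma=aw\,d\omega,\qquad \mathbf n=\frac{y_3\mathbf e_3+\epsilon\sin\theta\,\mathbf m}{w},\qquad w\ge\max(|y_3|,\epsilon/a). \tag{3}
$$

For ellipsoids, the constants $C$ and those implied by $O(\cdot)$ depend only on $a$. In particular, they are independent of $\epsilon$ and of the patterns.

## 3 Phoretic velocity

### 3.1 Phoretic slip and phoretic velocity

We use two known consequences of the reciprocal theorem. For an ellipsoid, the velocity and the angular velocity are averages of the slip with the weight $(\mathbf n\cdot\mathbf r)\,d\Sigma\propto d\omega$ [11,12]:

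$$
\mathbf V=\langle b\,\nabla^\Sigma\rho\rangle,\qquad 
\Omega_1=\frac{3}{1+\epsilon^2}\,\big\langle b\,(\mathbf r\times\nabla^\Sigma\rho)_1\big\rangle . \tag{4}
$$

Next, consider a smooth body of revolution with constant $b$ and axisymmetric $\alpha$. The potential flow $b\nabla\rho$ exerts no force, and adding it changes the boundary velocity $\mathbf V+\mathbf v_s$ into $\mathbf V-b\alpha\mathbf n$ [8]. Hence

$$
\frac{V}{V_0}=\frac1{\mathcal D}\int_\Sigma\alpha\,p\;d\Sigma . \tag{5}
$$

Here $p$ and $\mathcal D$ are the pressure and the drag when the same body, without slip, is towed with velocity $\mathbf e_3$ through a fluid of unit viscosity.

### 3.2 Steady-state distribution of the solute

The exterior of the ellipsoid is covered by the confocal surfaces $\mathbf r=A_\lambda\mathbf y$, where $A_\lambda=\mathrm{diag}\sqrt{a_i^2+\lambda}$ and $\lambda\ge0$. Define $s\in[0,s_\infty)$ by $ds=d\lambda/(2\det A_\lambda)$, and put

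$$\mathbf L=\mathbf y\times\nabla_{\mathbf y},\qquad \mathbf X_\lambda=A_\lambda\mathbf L,\qquad H_\lambda=-\mathbf X_\lambda\cdot\mathbf X_\lambda .$$

We omit the index for $\lambda=0$. Lines of constant $\mathbf y$ are orthogonal to the confocal surfaces. If $J\,d\omega$ is the area element of such a surface, the length element along these lines is $J\,ds$, and $J\,\mathbf n\times\nabla=\mathbf X_\lambda$. The Dirichlet integral is therefore $\int[(\partial_s\rho)^2+|\mathbf X_\lambda\rho|^2]\,ds\,d\omega$. Equation (2) becomes

$$
\partial_s^2\rho=H_\lambda\rho,\qquad -\partial_s\rho|_{s=0}=aw\alpha,\qquad \nabla^\Sigma\rho=-\frac{\mathbf n\times\mathbf X\rho}{aw}. \tag{6}
$$

This is the classical relation between ellipsoidal harmonics and the asymmetric top [13].

Since $H_\lambda=H-\lambda\mathbf L^2$, there is an orthonormal basis of spherical harmonics $Y$ with $H_\lambda Y=\kappa_\lambda Y$. Here $\kappa_\lambda=\kappa+\lambda\ell(\ell+1)$ and $\ell$ is the degree of $Y$. The decaying solutions are $F(s)Y$, where $F''=\kappa_\lambda F$, $F(0)=1$, and $F(s_\infty)=0$. Each $F$ is positive, decreasing, and convex. Let $N=-F'(0)$.

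The quantity $F'^2-\kappa_\lambda F^2$ is nonincreasing, because $\kappa_\lambda$ is nondecreasing. Its limit is nonnegative, because $F=O(\lambda^{-(\ell+1)/2})$. Hence

$$
\kappa_\lambda F^2\le F'^2\le N^2 . \tag{7}
$$

It follows that $\|\mathbf X g\|\le\|\partial_sg\|$ on $\Sigma$ for every decaying harmonic function $g$.

The mode $\ell=0$ shows that $\langle g\rangle$ is proportional to the monopole coefficient of $g$. A Cartesian derivative has no monopole, so

$$
\langle\nabla g\rangle=0 . \tag{8}
$$

We now split $\rho=f+\tilde f$, where

$$-\partial_sf|_{s=0}=y_3\beta,\qquad \beta=a\,\alpha\,\mathrm{sgn}\,y_3 .$$

The data of $\tilde f$ are $a\alpha(w-|y_3|)$, and $0\le w-|y_3|\le\epsilon^2/w$. Since $\|1/w\|\le C\epsilon^{-1/2}$, Eqs. (6) and (7) and the Cauchy–Schwarz inequality give $\langle|\nabla^\Sigma\tilde f|\rangle\le C\epsilon$. The main part $f$ is described by the following lemma, which is proved in Appendix A.

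**Lemma.** *Let $\beta$ be square integrable, and let $f$ be the decaying harmonic function with $-\partial_sf|_{s=0}=y_3\beta$. Then on $\Sigma$*

$$
\mathbf Xf=\mathbf K(\phi)+\mathbf R,\qquad \|\mathbf K\|+\big\langle|\mathbf R|\,|y_3|^{-5/4}\big\rangle\le C\|\beta\| , \tag{9}
$$

*with $\mathbf K$ linear in $\beta$. Moreover $K_1=ak\sin\phi$ and $K_2=-k\cos\phi$, where, in $L^1(d\phi)$,*

$$
k(\phi)=\lim_{y_3\to0}\frac{f(y_3,\phi)-f(-y_3,\phi)}{2y_3}. \tag{10}
$$

The function $k$ plays the role of the stress intensity factor of an elliptical crack [14].

We insert Eqs. (3) and (9) into Eq. (6) and use $\mathbf e_3\times\mathbf K=ak\,\mathbf m$ and $(\mathbf m\times\mathbf K)_3=-akm^2$. The components parallel and normal to the equatorial plane are

$$
(\nabla^\Sigma\rho)_\parallel=-k\,\mathbf m\,\frac{y_3}{w^2}+O_1(1),\qquad 
(\nabla^\Sigma\rho)_3=k\,\frac{\epsilon m^2}{w^2}+O_1(\epsilon^{1/4}), \tag{11}
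$$

where $O_1$ refers to the average of the absolute value. The terms with $\mathbf R$ have been bounded by means of $1/w\le|y_3|^{-5/4}$ and $\epsilon/w^2\le C\epsilon^{1/4}|y_3|^{-5/4}$. The term with $K_3$ has been bounded by means of the second of the elementary integrals

$$
\int_0^1\frac{y_3\,dy_3}{w^2}=\ln\frac1\epsilon+O(1),\qquad \int_{-1}^1\frac{\epsilon m^2\,dy_3}{w^2}=\pi m+O(\epsilon). \tag{12}
$$

It remains to bound $k$. Let $f_*$ be the solution for the data $ay_3/2$. Since $y_3$ is one of the modes, $f_*=k_*y_3$ on $\Sigma$ for some constant $k_*$. The part of $f$ that is odd in $y_3$ vanishes on the equatorial plane. On the upper face its data are

$$\tfrac12\,ay_3\,[\alpha(y_3,\phi)-\alpha(-y_3,\phi)],$$

which lie between $\pm ay_3/2$. By the maximum principle in the upper half of the fluid, this odd part lies between $\pm f_*$. Equation (10) then gives

$$
|k(\phi)|\le k_* . \tag{13}
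$$

For the ordinary Janus pattern, with $\alpha=1$ for $y_3>0$ and $\alpha=0$ for $y_3<0$, the odd part equals $f_*$. In that case $k\equiv k_*$.

On $\Sigma$ one has $f_*=k_*z/\epsilon$ and $-\mathbf n\cdot\nabla f_*=n_3/2$. Thus $\partial_zf_*=k_*(1-n_3^2)/\epsilon-n_3^2/2$, and Eq. (8) yields

$$
k_*=\frac{\epsilon\,\mathcal N}{2(1-\mathcal N)}=\frac1{2E}+O(\epsilon),\qquad \mathcal N=\langle n_3^2\rangle . \tag{14}
$$

The last step uses $1-\mathcal N=\epsilon E+O(\epsilon^2)$, which follows from Eqs. (3) and (12).

### 3.3 Phoretic velocity of an ellipsoid

The kernel $y_3/w^2$ is odd in $y_3$, so the constant $\bar b$ does not contribute to the leading term. Equations (4) and (11) give

$$
\mathbf V=-\Big\langle(b-\bar b)\,k\,\mathbf m\,\frac{y_3}{w^2}\Big\rangle+O(b_m). \tag{15}
$$

For any unit vector $\mathbf e$ one has

$$\int_0^{2\pi}|\mathbf e\cdot\mathbf m|\,d\phi=4\sqrt{e_1^2/a^2+e_2^2}\le4 .$$

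Together with $|b-\bar b|\le\Delta b/2$ and Eqs. (12) and (13), this implies

$$
\mathbf e\cdot\mathbf V\le\frac{\Delta b}{2}\,k_*\,\frac2\pi\ln\frac1\epsilon+O(b_m).
$$

Each inequality becomes an equality for $\mathbf e=\mathbf e_2$, the Janus activity, and

$$
b=\bar b-\tfrac12\Delta b\;\mathrm{sgn}(y_2y_3). \tag{16}
$$

With Eq. (14) we have proved Eq. (1) in the following form.

**Theorem 1.** *The supremum of $|\mathbf V|$ over all patterns with $0\le\alpha\le1$ and $b_-\le b\le b_+$ satisfies*

$$
\Big|V_{\max}-\frac{\Delta b}{2\pi E}\ln\frac1\epsilon\Big|\le C\,b_m ,
$$

*where $C$ depends only on $a$. The Janus activity with the mobility (16) attains $V_{\max}$ up to $O(b_m)$.*

The logarithm has a simple origin. At distances $d\gg\epsilon^2$ from the rim, the solute gradient and the hydrodynamic weight in Eq. (4) both vary like $d^{-1/2}$. Their product is of order $1/d$ and has opposite signs on the two faces. The two contributions cancel if the faces have the same mobility, and otherwise they need not.

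### 3.4 Phoretic velocity of a convex lens

We now return to the setting of Ref. [5], with constant $b$ and a polar cap of catalyst, and change only the shape. Let $r$ be the distance from the axis. Let $h(r)$ be smooth and concave on the closed unit disk, positive inside it and zero at $r=1$. In Appendix B we evaluate Eq. (5) for the lens $|z|\le\epsilon h(r)$, with the following result.

**Theorem 2.** *For small $\epsilon$, rounding the rim of the lens on a sufficiently small scale gives a smooth convex particle which, for a suitable catalytic cap, has*

$$
\frac V{V_0}\ge\frac12+Q\,\epsilon^2-C\epsilon^{5/2}\sqrt{\ln(1/\epsilon)},\qquad 
Q=-\frac14\int_0^1\big(h'^2+2h\nabla^2h\big)\frac{r\,dr}{\sqrt{1-r^2}} . \tag{17}
$$

*The constant $C$ depends only on $h$.*

Put $\xi=1-r^2$. The profile $h=\xi+t\xi^2$ is concave for $0\le t\le1/4$. From $\int_0^1\xi^{\,j-1/2}\,r\,dr=1/(2j+1)$ one finds

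$$Q=\frac{2t}{15}+\frac{4t^2}{35}.$$

The parabolic lens is thus marginal, and every $t>0$ gives a convex particle that is faster than the disk. For $t=1/4$ one has $Q=17/420$. The profiles $h=\sqrt{1+\eta^2}-\sqrt{r^2+\eta^2}$ approach a flat double cone as $\eta\to0$, and for them $Q\to(\pi-3)/4>0$.

## 4 Discussion

### 4.1 Uniform mobility and axial motion

For constant $b$, Eqs. (4) and (8) give $\mathbf V=b\langle\alpha\mathbf n\rangle$. This is the triaxial form of the kernel of Refs. [7,8]. Since $\mathbf n$ is odd under $\mathbf y\to-\mathbf y$,

$$|\mathbf e\cdot\mathbf V|\le\tfrac12|b|\,\langle|\mathbf e\cdot\mathbf n|\rangle<\tfrac12|V_0| .$$

The lenses with $Q>0$ are therefore faster than every ellipsoid of the same uniform mobility, whatever its catalyst pattern.

For arbitrary patterns, Eqs. (11)–(14) bound the component along the short axis:

$$
|V_3|\le b_m\big[\tfrac12+O(\epsilon^{1/4})\big].
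$$

The disk value thus survives for broadside motion, and in particular for all axisymmetric patterns on a thin oblate spheroid. If instead $\alpha$ is the same on both faces, then $k=0$ and the speed is again bounded. These two cases contain the configurations evaluated in Ref. [10], which explains why the logarithm does not appear there.

### 4.2 Particles made of two materials

In Eq. (16) the activity and the mobility are chosen independently, and the particle may rotate. Neither feature is needed for the leading term.

**Theorem 3.** *Let the catalyst ($\alpha=1$) and the inert material ($\alpha=0$) have fixed mobilities that differ by $\Delta b>0$. For small $\epsilon$ they can be arranged so that $\boldsymbol\Omega=0$ and*

$$
|\mathbf V|=\frac{\Delta b}{2\pi E}\ln\frac1\epsilon+O\Big(b_m\ln\ln\frac1\epsilon\Big).
$$

*Proof.* We have $b=\bar b\pm\tfrac12\Delta b\,(2\alpha-1)$. Put $\eta=[\ln(1/\epsilon)]^{-2}$. Start from the Janus pattern and make two changes:

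- In the half-strip $y_2<0$, $\epsilon<|y_3|<\eta$, interchange the two materials.
- In the layer $|y_3|\le\epsilon$, place catalyst exactly where $t<\sin\phi<t+1$, with a parameter $t\in[-1,0]$.

The activity has changed only for $|y_3|<\eta$, so Eq. (9) gives $\|k-k_*\|\le C\eta^{1/2}$. Replacing $k$ by $k_*$ in Eq. (15) therefore costs $O(b_m)$. The layer also contributes $O(b_m)$.

Outside the layer, $(2\alpha-1)y_3\sin\phi=|y_3\sin\phi|$, except where $y_2<0$ and $|y_3|>\eta$. That region contributes $O(b_m\ln(1/\eta))$. This proves the formula for the speed, for every $t$.

The pattern is symmetric under $y_1\to-y_1$, so $\Omega_2=\Omega_3=0$. By Eqs. (4), (11), and (12),

$$
\Omega_1=3k_*\Big\langle b\,\sin\phi\;\frac{\epsilon m^2}{w^2}\Big\rangle+o(1).
$$

The constant $\bar b$ drops out of this average. So does the region outside the layer, where $2\alpha-1$ is odd in $y_3$. Inside the layer, $2\alpha-1$ equals $\mathrm{sgn}\,y_2$ for $t=0$ and $-\mathrm{sgn}\,y_2$ for $t=-1$. These two patterns give averages of opposite signs that stay bounded away from zero. Since $\Omega_1$ is continuous in $t$, it vanishes for some $t$. ∎

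### 4.3 An exactly solvable pattern

Take an oblate spheroid ($a=1$) with $\alpha=(1+n_3)/2$ and $b=-b_0\,\mathrm{sgn}(y_2y_3)$. The odd part of $\rho$ is exactly $f_*$, and the even part does not contribute to $V_2$. Hence $V_2=b_0k_*\langle|n_2n_3|\rangle/\epsilon$. With $e=\sqrt{1-\epsilon^2}$ this is

$$
V_2=b_0\,\frac{\epsilon\,\mathcal N}{1-\mathcal N}\;\frac{\operatorname{artanh}e-e}{\pi e^3},\qquad 
\mathcal N=\frac1{e^2}\Big(1-\frac{\epsilon\arccos\epsilon}{e}\Big). \tag{18}
$$

As $\epsilon\to0$, $V_2\simeq(2b_0/\pi^2)[\ln(2/\epsilon)-1]$, in agreement with Theorem 1 for $\Delta b=2b_0$. Equation (18) gives $0.54\,b_0$ at aspect ratio $20$ and $0.87\,b_0$ at aspect ratio $100$. The disk value $b_0/2$ is thus exceeded at moderate flattening.

### 4.4 Range of validity

All three theorems are statements about the model (2). For a real particle this model requires the radius of curvature at the rim to be large compared with the range of the solute–surface interaction. For an oblate spheroid that radius is $\epsilon^2a_2$, which limits the attainable logarithm. The same restriction applies to the rounded rim in Theorem 2.

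## 5 Summary

We have determined the largest self-diffusiophoretic speed of a flat ellipsoid over all bounded patterns of activity and mobility, up to a bounded remainder. It grows like $\Delta b\,\ln(a_2/a_3)/(2\pi E)$, the fastest motion is edgewise, and two materials suffice to attain the leading term without rotation. The value $|V_0|/2$ of Ref. [5] bounds all ellipsoids of uniform mobility, but it does not bound convex particles, since suitable thin lenses exceed it.

Two questions remain open. One is the supremum of the speed over all convex shapes of uniform mobility. The other is whether the constant in Theorem 1 can be chosen independently of $a_1/a_2$.

## Appendix A: Solute gradient near the rim

We prove the Lemma. By density it suffices to establish Eq. (9) when $\beta$ is a finite sum of modes. The idea, familiar from commutator estimates [15], is to move the factor $y_3$ from the data to the solution.

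**Radial functions.** From the definition of $s$,

$$
s_\infty\ge\frac1a,\qquad s_\infty-s\le\int_\lambda^\infty\frac{d\lambda'}{2(1+\lambda')\sqrt{\lambda'-\lambda}}=\frac{\pi}{2\sqrt{1+\lambda}} .
$$

Equation (7) gives $N\ge\sqrt\kappa$, $F\le e^{-\sqrt\kappa\,s}$, and $F\le N(s_\infty-s)$. The last bound at $s=0$ shows that $N\ge2/\pi$. Convexity gives $F(s)\le2a(s_\infty-s)F(s/2)$. Therefore

$$
N\ge C^{-1}\sqrt{1+\kappa},\qquad \sqrt{1+\lambda}\;F(s)\le\pi a\,e^{-\sqrt\kappa\,s/2}. \tag{A1}
$$

**The commutator.** Let $v$ be the decaying harmonic function with $-\partial_sv|_{s=0}=\beta$, and put $q=f-y_3v$. Then $\partial_sq=0$ at $s=0$, and

$$
(\partial_s^2-H_\lambda)\,q=\Gamma:=(a^2+1+2\lambda)\,y_3v-2\,\mathbf X_\lambda y_3\cdot\mathbf X_\lambda v .
$$

By Eq. (7), $\|\mathbf X_\lambda v\|\le\|\beta\|$ and $\|v\|\le(s_\infty-s)\|\beta\|$. Hence $\|\Gamma(s)\|\le C\sqrt{1+\lambda}\,\|\beta\|$. Multiplying the equation by $FY$ and integrating by parts gives the mode amplitudes

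$$q_Y(0)=-\frac1N\int_0^{s_\infty}F\,\Gamma_Y\,ds .$$

For $j\ge0$ let $\Pi_j$ project onto the modes with $4^j\le1+\kappa<4^{j+1}$. Equation (A1) and Minkowski's inequality give, at $s=0$,

$$
\|\Pi_jv\|\le C\,2^{-j}\|\beta\|,\qquad \|\Pi_jq\|\le C\,4^{-j}\|\beta\| . \tag{A2}
$$

**Second derivatives.** We claim that

$$
\|\partial_\theta\mathbf Xg\|\le C\|(1+H)g\| . \tag{A3}
$$

On harmonics of degree $\ell$ one has $\|L_3g\|\le\ell\|g\|$ and $H\ge-L_1^2-L_2^2\ge\ell$. Hence $\|L_3g\|\le\|Hg\|$ for all $g$. The commutation relations give $[H,L_1]=\pm(1-\epsilon^2)(2L_2L_3\pm L_1)$. Therefore

$$
\begin{aligned}
\|\mathbf XL_1g\|^2&=-\big\langle(L_1^2g)\,Hg\big\rangle+\big\langle(L_1g)\,[H,L_1]g\big\rangle\\
&\le\|\mathbf XL_1g\|\,\big(\|Hg\|+2\|L_3g\|\big)+\|L_1g\|^2 .
\end{aligned}
$$

Thus $\|\mathbf XL_1g\|\le C\|(1+H)g\|$. The same argument applies to $L_2$, with $a^2-\epsilon^2$ in place of $1-\epsilon^2$. Interchanging $\mathbf X$ and $L_i$ produces only first-order terms, which have already been bounded. Equation (A3) now follows from the first of the identities

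$$
\partial_\theta=-\sin\phi\,L_1+\cos\phi\,L_2,\qquad \cos\phi\,L_1+\sin\phi\,L_2=-\cot\theta\,L_3 . \tag{A4}
$$

**Summation.** On $\Sigma$ we have

$$\mathbf Xf=y_3\mathbf Xv+\sum_j\mathbf g_j,\qquad \mathbf g_j=(\mathbf Xy_3)\,\Pi_jv+\mathbf X\Pi_jq .$$

By Eqs. (A2) and (A3), $\|\mathbf g_j\|\le C2^{-j}\|\beta\|$ and $\|\partial_\theta\mathbf g_j\|\le C\|\beta\|$.

Regard $\mathbf g_j$ as a function of $y_3\in[-\tfrac12,\tfrac12]$ with values in $L^2(d\phi)$, and let $\mathbf K_j$ be its value at $y_3=0$. The fundamental theorem of calculus, applied to $|\mathbf g_j|^2$ and to $\mathbf g_j$, gives

$$
\|\mathbf K_j\|\le C2^{-j/2}\|\beta\|,\qquad 
\|\mathbf g_j(y_3)-\mathbf K_j\|_{L^2(d\phi)}\le C\min(|y_3|,2^{-j})^{1/2}\,\|\beta\| .
$$

For $|y_3|>\tfrac12$ the bounds on $\|\mathbf g_j\|$ and $\|\mathbf K_j\|$ suffice. Altogether

$$\big\langle|\mathbf g_j-\mathbf K_j|\,|y_3|^{-5/4}\big\rangle\le C2^{-j/4}\|\beta\| .$$

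Also $\langle|\mathbf Xv|\,|y_3|^{-1/4}\rangle\le C\|\beta\|$ by the Cauchy–Schwarz inequality. Summing over $j$ proves Eq. (9) with $\mathbf K=\sum_j\mathbf K_j$.

**The form of $\mathbf K$.** Define $k=a^{-1}K_1\sin\phi-K_2\cos\phi$. By Eq. (A4), $\partial_\theta f+k$ is integrable against $1/|y_3|$. Integrating $\partial_\theta f$ across the equator then gives Eq. (10).

Finally, $L_3f$ is square integrable for each fixed $\epsilon$. The second identity in Eq. (A4) therefore shows that $a^{-1}K_1\cos\phi+K_2\sin\phi$ is integrable against $1/|y_3|$ near the equator. This function depends only on $\phi$, so it vanishes. ∎

## Appendix B: Velocity of a thin lens

We prove Theorem 2. Put $Z=\epsilon h$ and $S=\sqrt{1+Z'^2}$, extended smoothly beyond $r=1$. Let $d$ be the distance from the rim. Fix a smooth nonincreasing function $\vartheta$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. A stream function $\Psi$ generates the solenoidal field

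$$\mathbf U[\Psi]=(\mathbf e_3\,\partial_r\Psi-\mathbf e_r\,\partial_z\Psi)/r .$$

The towed flow $\mathbf u$ minimizes $\int|\nabla\mathbf u|^2$ among decaying solenoidal fields that equal $\mathbf e_3$ on the body, and the minimum is $\mathcal D$. For a Stokes flow and a solenoidal field $\boldsymbol\psi$ of bounded support,

$$
[\mathbf u,\boldsymbol\psi]:=\int_{\rm fluid}\nabla\mathbf u:\nabla\boldsymbol\psi=\int_\Sigma(p\,\mathbf n-\partial_n\mathbf u)\cdot\boldsymbol\psi\;d\Sigma . \tag{B1}
$$

For the towed flow, $\mathbf n\cdot\partial_n\mathbf u=0$ on $\Sigma$. We work first with the sharp-rimmed lens and round it at the end.

**Comparison with the disk.** The flow past the unit disk has drag $16$ and is given by [16]

$$
\mathbf u_0=\mathbf e_3-\mathbf U[\Psi_0],\qquad \Psi_0=\frac{r^2}{\pi}\Big(\arctan\zeta-\frac{\zeta}{1+\zeta^2}\Big),\qquad p_0=\frac4\pi\,\frac{\partial_z\zeta}{1+\zeta^2},
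$$

where $\zeta\ge0$ solves $r^2/(1+\zeta^2)+z^2/\zeta^2=1$. For $0\le z\le\xi=1-r^2$, put $\tau=z/\xi$ and $\zeta=z\,\xi^{-1/2}G$. Then $\tau^2G^4+(1-\tau^2\xi)G^2=1$, so $G$ is a smooth function of $(\tau^2,\xi)$. Hence

$$\Psi_0=\frac{2}{3\pi}\,r^2z^3\xi^{-3/2}\,[1+O(\tau^2)],$$

and the bracket is again smooth in $(\tau^2,\xi)$. On the upper face of the lens $\tau=O(\epsilon)$. With $P=(4/\pi)\xi^{-1/2}$ we obtain there

$$
p_0=P+O(\epsilon^2P),\qquad \partial_n\mathbf u_0=\epsilon hP'\,\mathbf e_r+O(\epsilon^2P). \tag{B2}
$$

Choose $c$ such that $h\le c\,\xi$. The field

$$\tilde{\mathbf u}=\mathbf u_0+\mathbf U\big[\vartheta(|z|/c\epsilon\xi)\,\Psi_0\big],$$

where the correction is set to zero for $r\ge1$, equals $\mathbf e_3$ on the lens. The gradient of the correction is $O(|z|\xi^{-3/2})$ and is supported in $|z|\le2c\epsilon\xi$. Its squared integral is therefore $O(\epsilon^3)$. Solenoidal fields that vanish on the disk are orthogonal to $\mathbf u_0$ in the Dirichlet product, so

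$$
\mathcal D-16=\int|\nabla(\mathbf u-\mathbf u_0)|^2\le\int|\nabla(\tilde{\mathbf u}-\mathbf u_0)|^2=O(\epsilon^3). \tag{B3}
$$

**Dissipation near the rim.** We use Widman's hole-filling argument [17]. Let $W(\delta)=\int_{d<\delta}|\nabla\mathbf u|^2$ for small $\delta$, and write $\mathbf u=\mathbf e_3-\mathbf U[\Psi]$. Both $\Psi$ and $\nabla\Psi$ vanish on the disk, which crosses the meridional annulus $\delta<d<2\delta$.

Replacing $\Psi$ by $[1-\vartheta(d/\delta)]\Psi$ gives an admissible field. By Poincaré's inequality on the annulus, applied to $\nabla\Psi$ and then to $\Psi$, its Dirichlet integral over $d<2\delta$ is at most $C[W(2\delta)-W(\delta)]$. Minimality of $\mathbf u$ gives $W(\delta)\le(1-C^{-1})W(2\delta)$. Iteration yields

$$
W(\delta)\le C\delta^\gamma , \tag{B4}
$$

with $C$ and $\gamma\in(0,1]$ independent of $\epsilon$. We fix $\delta=\epsilon^{6/\gamma}$.

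**The test field.** On the upper face take $\alpha(r)=1-\vartheta((1-r)/\delta)$, and leave the lower face inert. On the upper face

$$\mathbf n=S\mathbf e_3-(Z'/S)\,\mathbf T,\qquad \mathbf T=\mathbf e_r+Z'\mathbf e_3 .$$

Define $\boldsymbol\psi_i=\mathbf U[\Psi_i]$ by

$$
\begin{aligned}
\Psi_1&=\int_0^rS\,r'dr'\ \times\ (\text{a fixed cutoff, equal to }1\text{ near the lens}),\\
\Psi_2&=\vartheta(d/3\delta)\int_0^rS(1-\alpha)\,r'dr',\\
\Psi_3&=-r\,\alpha\,\frac{Z'}{S}\,(|z|-Z)\;\vartheta\big((|z|-Z)/\xi\big),
\end{aligned}
$$

with $\Psi_3=0$ for $r\ge1-\delta$. All three stream functions are even in $z$. On the upper face the fields equal $S\mathbf e_3$, $S(1-\alpha)\mathbf e_3$, and $\alpha(Z'/S)\mathbf T$, respectively.

Thus $\boldsymbol\psi=\boldsymbol\psi_1-\boldsymbol\psi_2-\boldsymbol\psi_3$ equals $\alpha(r)\,\mathrm{sgn}(z)\,\mathbf n$ on both faces. It vanishes for $d<\delta$, where $\Psi_1-\Psi_2$ is constant. We treat the three terms in turn.

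1. Write $\boldsymbol\psi_1=\boldsymbol\psi_0+\boldsymbol\psi_1'$, where $\boldsymbol\psi_0$ is obtained by replacing $S$ with $1$. Then $[\mathbf u,\boldsymbol\psi_0]=\mathcal D$, and $\nabla\boldsymbol\psi_1'=O(\epsilon^2)$ with bounded support.
2. The field $\boldsymbol\psi_2$ is supported in $d\le6\delta$, and $\nabla\boldsymbol\psi_2=O(1/\delta)$. By Eq. (B4), $[\mathbf u,\boldsymbol\psi_2]=O(\epsilon^3)$.
3. One has $\nabla\boldsymbol\psi_3=O(\epsilon/\xi)$, with support in $\xi\ge\delta$ and $|z|-Z\le2\xi$. Hence $\int|\nabla\boldsymbol\psi_3|^2=O(\epsilon^2\ln(1/\epsilon))$.

By Eq. (B3), replacing $\mathbf u$ with $\mathbf u_0$ in $[\mathbf u,\boldsymbol\psi_1'-\boldsymbol\psi_3]$ causes an error $O(\epsilon^{5/2}\sqrt{\ln(1/\epsilon)})$. Equation (B1) applies to $\mathbf u_0$, whose stress has only an integrable $d^{-1/2}$ singularity at the rim. With Eq. (B2) and $\mathbf n\cdot\mathbf T=0$ it gives

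$$
[\mathbf u_0,\boldsymbol\psi_1'-\boldsymbol\psi_3]=\epsilon^2\int_{r<1}\big(h'^2P+2hh'P'\big)\,dA+O(\epsilon^3)=32\,Q\,\epsilon^2+O(\epsilon^3).
$$

The last step is an integration by parts, which has no boundary term because $hP\to0$ at the rim. Consequently

$$
\frac{[\mathbf u,\boldsymbol\psi]}{2\mathcal D}=\frac12+Q\,\epsilon^2+O\big(\epsilon^{5/2}\sqrt{\ln(1/\epsilon)}\big). \tag{B5}
$$

**Rounding the rim.** Keep $\epsilon$ fixed. Exhaust the interior of the lens by an increasing sequence of smooth convex bodies of revolution that are symmetric in $z$ and differ from the lens only in $d<\delta/2$. Their drags $\mathcal D_j$ increase and are at most $\mathcal D$.

For $j>i$, orthogonality gives $\int|\nabla(\mathbf u_j-\mathbf u_i)|^2=\mathcal D_j-\mathcal D_i$, so the towed flows converge in the Dirichlet norm. The limit is admissible for the lens and has Dirichlet integral at most $\mathcal D$. It is therefore $\mathbf u$.

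The pressure $p_j$ is odd in $z$. By Eqs. (5) and (B1), the $j$th particle has $V/V_0=[\mathbf u_j,\boldsymbol\psi]/(2\mathcal D_j)$, which converges to the value (B5).

Finally, the monotone activity $\alpha$ is an average of indicator functions of polar caps. Since $V$ is linear in $\alpha$, at least one of these caps gives a value of $V/V_0$ that is no smaller. ∎
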